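\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}

\title{The Hardness of Online Reinforcement Learning under Coverability\\ and the Capped Selection Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov decision process is coverable if, at each step, one distribution dominates the state distributions of all policies up to a factor $C$. Coverability is known to permit learning with polynomially many samples when the learner has a Bellman complete class of value functions, or when it can reset the process to earlier states. It has been an open question whether it suffices, without resets, that the class contain the optimal value function. We prove that it does not, even with two actions. The proof uses the idea behind the no-free-lunch theorem of Shah and Peters for conditional independence testing: the memory of a non-Markov process can be stored in trailing digits of the state, where no learner can read it.

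We also show that the problem is easier than exhaustive search. We give an algorithm whose sample size is subexponential in the horizon $H$, and its exponent matches that of the lower bound up to a constant. With $A$ actions and accuracy $\epsilon$, the number of episodes needed is $\exp\{\Theta(\sqrt{H\log A\,\log(C/\epsilon)})\}$ throughout the range $(HA)^{c_0}\le C/\epsilon\le A^H$, where $c_0$ is an absolute constant.
\end{abstract}

\section{Introduction}
Reinforcement learning in large state spaces relies on a model for the value function. The most basic requirement on such a model $\F$ is \emph{realisability}, which asks that it contain the optimal action-value function $Q^*$. On its own, this can leave a learner needing a number of episodes exponential in the horizon \cite{KAL,WAS}. Some condition that limits the amount of exploration is therefore required.

Xie, Foster, Bai, Jiang and Kakade \cite{XFBJK} proposed \emph{coverability} as such a condition. It asks only that a distribution covering all policies exist, and it holds in tabular, block and low-rank processes, and in the presence of arbitrary exogenous noise. They proved a polynomial sample bound under the further assumption of Bellman completeness, that $\F$ is closed under the Bellman operator. This assumption is much stronger than realisability, and it can be destroyed by enlarging $\F$. Later work replaced it with a model for density ratios \cite{AFJSX}, or removed it by allowing the learner to reset the process to states it has visited \cite{MFR}. These papers leave open the basic question of whether realisability and coverability suffice for ordinary online learning.

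Our first result answers this question negatively. We construct processes with two actions, with coverability polynomial in $H$ and with $\log|\F|\le H$, in which the optimal value is at least $1/2$. Nevertheless, any learner needs $\exp\{c\sqrt{H\log H}\}$ episodes before it is likely to see a single reward.

The starting point is that the Markov property is a conditional independence. Shah and Peters \cite{SP} showed that a conditional independence can be manufactured by writing one variable into the low-order digits of the conditioning variable. If the embedding is chosen at random, a sample of given size does not reveal the change. Applied to states, this turns a partially observed process into a Markov decision process with the same coverability and the same optimal values. The remaining task is to design a partially observed process that is coverable, and in which exponentially many wrong value functions appear to satisfy the Bellman equation.

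Our second result shows that this obstruction has limits. We introduce the \emph{capped selection algorithm}, which divides an episode into blocks and in each block follows an optimistic candidate from $\F$. The probability with which a candidate may be chosen is capped, and the cap is relaxed geometrically from block to block. Together, the two results determine the logarithm of the sample complexity up to a constant factor.

Sections~\ref{sec:mdp} and \ref{sec:learn} set up the problem, and Section~\ref{sec:related} reviews earlier work. The lower bound is presented in Section~\ref{sec:nfl} and the algorithm in Section~\ref{sec:alg}. Section~\ref{sec:disc} lists what remains open. The proofs are in the appendices.

\subsection{Markov decision processes and coverability}\label{sec:mdp}
A Markov decision process (MDP) has finite state spaces $\X_1,\dots,\X_H$ and $A\ge2$ actions. An episode begins with a random state $x_1$. At step $h$ an action $a_h$ is taken, and a reward $r_h\ge0$ and a state $x_{h+1}$ are drawn from a law depending only on $(h,x_h,a_h)$. The rewards along any trajectory sum to at most $1$. None of our bounds involves the sizes of the state spaces.

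Policies may be randomised and may depend on the history of the episode. We write $J(\pi)$ for the expected total reward of $\pi$, and $J^*=\max_\pi J(\pi)$. The optimal values are given by $V^*_{H+1}=0$ and
\[
Q_h^*(x,a)=\E\{r_h+V^*_{h+1}(x_{h+1})\mid x_h=x,\,a_h=a\},\qquad V^*_h(x)=\max_aQ^*_h(x,a).
\]
The MDP is \emph{$C$-coverable} if there are probability distributions $\mu_h$ on $\X_h$ such that
\begin{equation}\label{eq:cov}
\pr^\pi(x_h=x)\le C\mu_h(x)\qquad\text{for all }\pi,\ h\text{ and }x.
\end{equation}
It is equivalent to require this for deterministic Markov policies only, since one of these maximises the left-hand side. The coefficient of \cite{XFBJK} is defined through state-action pairs, and equals $A$ times the least such $C$.

\subsection{Learners and sample complexity}\label{sec:learn}
Let $\F$ be a finite class of sequences $f=(f_h)_{h=1}^H$ of functions $f_h:\X_h\times[A]\to[0,1]$. Let $\M(\F,C)$ be the set of $C$-coverable MDPs with $Q^*\in\F$.

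A \emph{learner} knows $\F$ and $C$ and plays independent episodes, choosing each action in the light of everything it has observed. It may be randomised, and its computation is unrestricted. After $n$ episodes it returns a policy $\hat\pi$. We call it \emph{$\epsilon$-accurate} if $J^*-\E J(\hat\pi)\le\epsilon$ for every MDP in $\M(\F,C)$.

We write $n^*(H,A,C,\epsilon)$ for the least $n$ such that an $\epsilon$-accurate learner with $n$ episodes exists for all state spaces and all classes with $\log|\F|\le H\log A$. This restriction on $|\F|$ merely removes a parameter: our upper bound holds for every finite class and is linear in $\log|\F|$.

\subsection{Related work}\label{sec:related}
\paragraph{Hardness of offline learning.}
Foster, Krishnamurthy, Simchi-Levi and Xu \cite{FKSX} proved that realisability and good coverage do not suffice for learning from a fixed data set. The closest work to our lower bound is that of Jia, Rakhlin, Sekhari and Wei \cite{JRSW}, who proved hardness of offline policy evaluation even when the data consist of whole trajectories. Both papers conceal latent states through random partitions of a large state space, a device akin to our Lemma~\ref{lem:hide}. Their classes contain only a few functions, so an online learner could simply try each associated policy. Against an online learner we need exponentially many candidates, each of which must survive adaptive experiments on the others.

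\paragraph{Hardness of online learning.}
The lower bounds of \cite{KAL,WAS} assume realisability, but their instances do not have polynomial state-action coverability. Krishnamurthy, Li and Sekhari \cite{KLS} prove lower bounds under coverability when the learner is given a class of policies and no model of $Q^*$.

\paragraph{Upper bounds.}
Polynomial bounds are known under the additional assumptions described above \cite{XFBJK,AFJSX,MFR}, under low Bellman rank \cite{JKALS}, and under a stronger coverage condition on the transition kernels \cite{XJ}. For realisability and coverability alone, the best bound we know of is of order $A^H\epsilon^{-2}\log|\F|$, obtained by importance sampling of uniformly random trajectories as in \cite{KMN}.

\paragraph{Techniques.}
Besides the embedding of \cite{SP}, the lower bound uses priors with matching moments, as in the estimation of nonsmooth functionals and support sizes \cite{LNS,WY}. The algorithm uses exponential weights with importance sampling \cite{ACFS}, weighted Bellman residuals \cite{JKALS,AFJSX}, and a bonus for the predicted initial value \cite{Zhang}. To our knowledge, the maze construction of Appendix~\ref{app:lower} and the growing cap of Section~\ref{sec:alg} are new.

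\subsection{Notation}
We write $[N]=\{1,\dots,N\}$ and $\mathbb{Z}_D$ for the integers modulo $D$. Logarithms are natural. For $f\in\F$, put $V_h^f(x)=\max_af_h(x,a)$ and $V^f_{H+1}=0$. The policy $\pi^f$ takes the smallest action attaining this maximum.

\section{No-free-lunch under Realisability and Coverability}\label{sec:nfl}
Our lower bound concerns the time until the first reward, so it applies both to the final policy and to regret.

\begin{theorem}[No-free-lunch]\label{thm:lower}
Let $A\ge2$ and $m,k\ge1$ be integers with $S:=A^m\ge(3k)^{12}$, and let $H\ge mk(k+1)+1$. There are state spaces and a class $\F$ with $|\F|\le S^k$ for which the following holds. For every learner and every $n\ge1$, some MDP in $\M(\F,S^4)$ has $J^*\ge1/2$ and
\[
\pr(\text{a non-zero reward is received in the first $n$ episodes})\le3nS^{-k/4}.
\]
\end{theorem}

The returned policy can be regarded as the strategy for one further episode. Hence a $1/4$-accurate learner with $n$ episodes must have
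\begin{equation}\label{eq:pac}
n+1\ge S^{k/4}/12.
\end{equation}
Now take $A=2$, and take $m$ and $H$ as small as the theorem allows. Then $H$ is of order $k^2\log k$, while $S^4$ is polynomial in $k$ and $\log|\F|\le km\log2\le H$. This gives the following.

\begin{corollary}\label{cor:nopoly}
No learner is $\epsilon$-accurate on $\M(\F,C)$, for all $\F$ and $C$, with a number of episodes polynomial in $H$, $A$, $C$, $1/\epsilon$ and $\log|\F|$. For $A=2$ and $\epsilon=1/4$, there are problems with arbitrarily large $H$, with $C=H^{O(1)}$ and with $\log|\F|\le H$, that require $\exp\{c\sqrt{H\log H}\}$ episodes. Here $c>0$ is an absolute constant.
\end{corollary}

\begin{remark}
Mhammedi, Foster and Rakhlin \cite{MFR} prove that polynomially many samples suffice on $\M(\F,C)$ if the learner may return to any state it has visited. Corollary~\ref{cor:nopoly} thus shows that resets give a superpolynomial advantage in this model. It also shows that the additional assumptions in \cite{XFBJK,AFJSX} cannot simply be dropped.
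\end{remark}

\subsection{Proof ideas of Theorem~\ref{thm:lower}}
Suppose for now that part of the state may be kept from the learner. The learner walks through a sequence of layers, choosing one of $S$ nodes in each. Every candidate value function $\theta$ comes with its own random \emph{maze}, which is a colouring of these nodes. Some nodes are marked, and a marked node points to a marked node of the next layer. At each node the learner sees its colour and pointer in every maze. Candidate $\theta$ predicts a reward for following its own pointers.

All but one of the mazes are decoys. They are drawn at the start of the episode, independently of the actions. However many there are, they cost only a factor $S$ in coverability, for the choice of the current node.

Each decoy is divided into $k$ stages, and at the end of a stage it usually dies. Its prediction is therefore false, and the difficulty is to prevent the learner from noticing. A stage has a hidden number $\lambda$ of marked nodes per layer. Usually $\lambda=1$, and the stage is doomed. A walk that comes upon a marked node \emph{by chance}, however, has evidence that $\lambda$ is large. Its likelihood is, up to a common factor, a polynomial in $\lambda$ that vanishes at $0$. By matching moments, we arrange that after every such history the trail continues with probability exactly $1-1/(2k)$, as the candidate predicts. A rare jackpot, whose probability depends on $\lambda$, makes the value of leaving the trail independent of $\lambda$.

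A decoy is then contradicted only by a walk that stays on its marked nodes for an entire stage. One walk can do this for only an exponentially small fraction of the mazes. The true maze is altered in just this situation, so that its prediction becomes correct. It therefore looks like a decoy until the learner happens to follow it.

Finally, we write all the hidden variables into trailing digits of the state, with a random shift determined by the leading digits. The result is an MDP in which the learner observes the whole state, but learns nothing from these digits until the leading digits repeat.

\section{The Capped Selection Algorithm}\label{sec:alg}
Theorem~\ref{thm:lower} balances two quantities: the length of a stage and the number of stages. We now give an algorithm with the same trade-off.

\subsection{The procedure}
Fix $B\in[H]$, and split the steps into $B$ consecutive blocks of lengths $L_b\le L:=\lceil H/B\rceil$. Let block $b$ start at step $h_b$, and put $h_{B+1}=H+1$. Set
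\[
\eta=\frac{\epsilon}{6B},\qquad M_b=(C/\eta)^{b-1},\qquad G=\frac{3BM_BA^L}{\eta}.
\]
The algorithm maintains a distribution $\nu$ on $\F$, initially uniform. For $x\in\X_{h_b}$, let $q_b(\cdot\mid x)$ attain the maximum in
\begin{equation}\label{eq:U}
U_b(x)=\max\Big\{\sum_fq(f)V^f_{h_b}(x):\ q\text{ a distribution on }\F,\ q\le M_b\nu\Big\}.
\end{equation}
Thus $q_b$ keeps the most optimistic fraction $1/M_b$ of the candidates.

An episode is played with the following policy $\pi_\nu$. At the start of block $b$, with probability $1-\eta$, draw $f\sim q_b(\cdot\mid x_{h_b})$ and follow $\pi^f$ throughout the block. Otherwise, play uniformly random actions throughout the block.

After the episode, let $\F_b$ be the set of $f$ for which $\pi^f$ agrees with all the actions of block $b$, and let $R_b$ be the total reward in that block. Define
\begin{align*}
w_b(f)&=\frac{q_b(f\mid x_{h_b})}{\nu(f)}\cdot\frac{\mathbf 1\{f\in\F_b\}}{(1-\eta)\,q_b(\F_b\mid x_{h_b})+\eta A^{-L_b}},\\
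g(f)&=V_1^f(x_1)-\sum_{b=1}^Bw_b(f)\big\{V^f_{h_b}(x_{h_b})-R_b-V^f_{h_{b+1}}(x_{h_{b+1}})\big\}.
\end{align*}
The score $g(f)$ is the value predicted by $f$, corrected by its weighted Bellman residuals. Multiply each $\nu(f)$ by $\exp\{\beta g(f)\}$, where $\beta=G^{-1}\sqrt{2\log|\F|/n}$, and renormalise. After $n$ episodes, return one of the $n$ policies used, chosen uniformly at random.

\begin{theorem}\label{thm:upper}
Let $\epsilon\in(0,1)$ and $B\in[H]$. The algorithm is $\epsilon$-accurate on $\M(\F,C)$ whenever
\[
n\ge2A^{2\lceil H/B\rceil}\,(6BC/\epsilon)^{2B+2}\log|\F|.
\]
In particular, with $\ell=\log(6HC/\epsilon)$ and a suitable $B$, it suffices that
\begin{equation}\label{eq:upper}
n\ge2A^2\,(6HC/\epsilon)^4\exp\big\{4\sqrt{H\ell\log A}\big\}\log|\F|.
\end{equation}
\end{theorem}

Coverability enters the proof only once. If a candidate is drawn with cap $M_b$ and followed for a block, then its conditional law given the resulting state obeys the cap $M_bC/\eta$, except with probability $\eta$. This holds however long the block is. Drawing a new candidate under the next cap therefore loses almost no predicted value.

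\subsection{The sample complexity}
The two theorems match up to a constant in the exponent.

\begin{corollary}\label{cor:rate}
There are absolute constants $c_0,c_1,c_2>0$ such that, if $C\ge2$, $0<\epsilon\le1/4$ and $(HA)^{c_0}\le C/\epsilon\le A^H$, then
\[
c_1\sqrt{H\log A\,\log(C/\epsilon)}\ \le\ \log n^*(H,A,C,\epsilon)\ \le\ c_2\sqrt{H\log A\,\log(C/\epsilon)}.
\]
\end{corollary}

The range includes fixed $\epsilon$ with polynomially large $C$, and also $C=2$ with polynomially small $\epsilon$. At its upper end, the exponent has the order $H\log A$ of exhaustive search.

\section{Discussion}\label{sec:disc}
Realisability and coverability do not make online learning polynomially tractable. They do reduce its cost from exponential in $H$ to exponential in roughly $\sqrt H$. The obstruction is that the Bellman equation is a statement about conditional means given the state. A learner that never sees a state twice can check it only on average over features that it can describe, and the relevant features may be stored where it cannot find them.

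Several questions remain. We have not matched the constants $c_1$ and $c_2$, nor proved a superpolynomial lower bound when $C$ and $\epsilon$ are both fixed. Our hard class $\F$ is unstructured, so the result says nothing about linear classes. It also does not cover exogenous block MDPs with a small class of decoders, because part of our controlled state is itself hidden. Finally, the algorithm enumerates $\F$, and we make no claim of computational efficiency.

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We first construct one maze, then combine many mazes into an MDP. Two auxiliary lemmas are proved in Section~\ref{sec:aux}. Throughout, put
\[
\delta=\frac1{2k},\qquad K=\Big\lfloor\frac{\sqrt S}{k^2}\Big\rfloor,\qquad M=Kk^2,\qquad \rho(\lambda)=\frac{S-M}{S-\lambda}\quad(1\le\lambda\le M).
\]
Since $S\ge(3k)^{12}$, we have $K\ge\sqrt S/(2k^2)\ge2$ and $M\le\sqrt S$. The function $\rho$ is increasing, and $1-M/S\le\rho\le1$.

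Lemma~\ref{lem:type} provides a law for a pair $(\lambda,Y)\in[M]\times\{0,1\}$, which we call the \emph{type}. It satisfies $\pr(\lambda\ge2)>0$, $\pr(Y=1)\le8k/K$ and
\begin{equation}\label{eq:match}
\E\big[\{Y-(1-\delta)\}\,\rho(\lambda)^kF(\lambda)\big]=0
\end{equation}
for every polynomial $F$ of degree at most $k$ with $F(0)=0$.

\subsection{A single maze}
We begin with the numbers that will be the optimal values. Put $s_{k+1}=1$ and $p_{k+1,0}=0$, and write $u_b=\{s_b+(S-1)p_{b,0}\}/S$. For $b=k,\dots,1$ define
\begin{equation}\label{eq:values}
s_b=(1-\delta)s_{b+1}+\delta u_{b+1},\qquad p_{b,k}=u_{b+1},\qquad s_b-p_{b,j-1}=\Big(1-\frac MS\Big)(s_b-p_{b,j})\quad(j\in[k]).
\end{equation}
By backward induction, $0\le p_{b,j}\le s_b\le s_{b+1}$ and $s_b\ge(1-\delta)^k\ge1/2$. Also,
\[
s_b-u_b=(1-1/S)(1-M/S)^k(s_b-u_{b+1}),
\]
so $u_b\le u_{b+1}+(kM+1)/S$. As $u_{k+1}=1/S$, it follows that
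\begin{equation}\label{eq:ratio}
u_{b+1}/s_{b+1}\le4k^2M/S\qquad(b\in[k]).
\end{equation}

A maze has layers $(b,j)$ for $b\in[k]$ and $0\le j\le k$, in lexicographic order, followed by a final layer $(k+1,0)$. We call $b$ the \emph{stage} and $(b,0)$ a \emph{gate}. Each layer has node set $[S]$, and each node is \emph{marked}, \emph{plain}, \emph{golden} or \emph{dead}. A layer that contains a golden node will be entirely golden, and similarly for dead nodes.

All nodes of the first gate are marked. If a gate is dead, so are all later layers. Otherwise, draw an independent type $(\lambda,Y)$ for its stage $b$, and apply the following rules with independent randomness.
\begin{enumerate}
\item[(M1)] Let $j\in[k]$. If layer $(b,j-1)$ is golden, so is $(b,j)$. If not, $(b,j)$ is golden with probability $1-\rho(\lambda)$. With the remaining probability, a uniformly random set of $\lambda$ of its nodes is marked and the rest are plain.
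\item[(M2)] If $(b,k)$ is not golden and $Y=1$, the next gate has one uniformly random marked node, and the rest are plain. In the other cases the next gate is either entirely marked or dead. It is entirely marked with probability $s_b/s_{b+1}$ if $(b,k)$ is golden, and with probability $u_{b+1}/s_{b+1}$ if not.
\item[(M3)] Each marked node outside the final layer points to a uniformly random marked node of the next layer. If there is none, it points to a uniformly random node of that layer.
\end{enumerate}
Given that a gate is not dead, the next gate fails to be dead with probability at most
\[
\frac{kM}{S}+\frac{8k}{K}+\frac{4k^2M}{S}\le\frac{21k^3}{\sqrt S}\le S^{-1/4},
\]
by \eqref{eq:ratio}. Hence
\begin{equation}\label{eq:survive}
\pr(\text{the final layer is not dead})\le S^{-k/4}.
\end{equation}

\paragraph{The filtered walk.}
A walk starts at node $1$ of the first gate and may move to \emph{any} node of the next layer. At each node it sees a \emph{display}, consisting of the colour and the pointer, if there is one. Its moves may depend on past displays and on randomness independent of the maze.

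By symmetry, a newly displayed pointer is uniform and independent of the past and of the type. Conditional on the type and the past, the next colour on a move from $(b,j)$ to $(b,j+1)$ has the following probabilities, with the remaining probability going to golden.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
\text{current node and move}&\text{marked}&\text{plain}\\\hline
\text{plain}&\rho(\lambda)\lambda/S&\rho(\lambda)(S-\lambda)/S\\
\text{marked, pointer ignored}&\rho(\lambda)(\lambda-1)/(S-1)&\rho(\lambda)(S-\lambda)/(S-1)\\
\text{marked, pointer followed}&\rho(\lambda)&0
\end{array}
\end{equation}
Since $\rho(\lambda)(S-\lambda)=S-M$, the last column does not depend on $\lambda$. Moves out of $(b,k)$ are governed by (M2) and (M3), and depend on the type only through $Y$. Moves from golden or dead nodes do not depend on the type.

Within the current stage, let $n_1$ count the moves from plain to marked nodes. Let $n_2$ count the moves between marked nodes that ignore the pointer, and let $n_3$ count the moves that arrive at plain nodes. The counts are reset at each gate, so $n_1+n_2+n_3\le j$ in layer $(b,j)$. By Bayes' rule and \eqref{eq:table}, at a marked or plain node of $(b,j)$ the conditional law of the type is its prior law reweighted by
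\begin{equation}\label{eq:post}
\rho(\lambda)^j\,\lambda^{n_1}(\lambda-1)^{n_2}(S-\lambda)^{n_3}.
\end{equation}
This defines a law for every triple of counts, because $\pr(\lambda\ge2)>0$.

The displays can therefore be generated without drawing a maze. Before each move, draw a new type from the law \eqref{eq:post} and use the transition probabilities above. This is a controlled Markov chain on displays and counts, which we call the \emph{filtered walk}.

\paragraph{The repaired walk.}
The \emph{repaired walk} differs from the filtered walk in one case only. At a marked node of $(b,k)$ with $n_1=0$, it draws $Y\sim\mathrm{Bernoulli}(1-\delta)$. This case arises only if the displays in layers $(b,1),\dots,(b,k)$ were all marked. If instead $n_1\ge1$, then \eqref{eq:match} and \eqref{eq:post} already give $\pr(Y=1)=1-\delta$. So in the repaired walk,
\begin{equation}\label{eq:honest}
\pr(Y=1)=1-\delta\quad\text{at every marked node of $(b,k)$, whatever the counts.}
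\end{equation}

Give this walk a reward of $1$ if its final display is marked, and $0$ otherwise. We claim that its optimal value in layer $(b,j)$ is $s_b$ at marked and golden nodes, $p_{b,j}$ at plain nodes and $0$ at dead nodes. We also claim that the value of each move does not depend on the counts. The values are correct in the final layer, and we proceed backwards. Dead nodes are trivial.

First consider layer $(b,k)$.
\begin{itemize}
\item From a golden node, every move has value $(s_b/s_{b+1})s_{b+1}=s_b$.
\item From a plain node, every move has value $u_{b+1}=p_{b,k}$, both when $Y=1$ and when $Y=0$.
\item From a marked node, by \eqref{eq:honest}, following the pointer has value $(1-\delta)s_{b+1}+\delta u_{b+1}=s_b$. Any other move has value $(1-\delta)p_{b+1,0}+\delta u_{b+1}\le s_b$.
\end{itemize}
Now let $j<k$. From a node that is not dead, a move has value $s_b-\tau(s_b-p_{b,j+1})$, where $\tau$ is the probability of arriving at a plain node. From a plain node, $\tau=1-M/S$, which gives $p_{b,j}$ by \eqref{eq:values}. From a marked node, $\tau=0$ if the pointer is followed, and $\tau=(S-M)/(S-1)$ if not. From a golden node, $\tau=0$. This proves both claims. In particular, the optimal value at the start is $s_1\ge1/2$.

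\subsection{Proof of Theorem~\ref{thm:lower}}
\emph{Step 1: MDPs with a hidden component.}
Let $\Theta=[S^k]$. Identify $[S]$ with $[A]^m$, so that a move is made by spelling out the next node with $m$ actions. A walk then takes $mk(k+1)$ steps. One further step pays the reward, and any remaining steps are spent in a single state with no reward.

For $\theta\in\Theta$, define an MDP $P_\theta$ as follows. At the start of each episode, an independent maze is drawn for every $\theta'\ne\theta$. Each completed move is made simultaneously in all these mazes and in a repaired walk with index $\theta$. The reward is that of the repaired walk. The state is a pair $(o,y)$:
\begin{itemize}
\item $o$ lists the current displays for all indices in $\Theta$, and the part of the next node spelt so far;
\item $y$ consists of the $S^k-1$ mazes and the counts of the repaired walk.
\end{itemize}
These rules define transitions from every pair $(o,y)$, whether reachable or not. At each step the sets of possible $o$ and $y$ are finite and do not depend on $\theta$.

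The repaired walk evolves autonomously and determines the reward. By the previous section, the optimal action-value function of $P_\theta$ is therefore a function $f^\theta$ of $o$ and the action alone. Explicitly, it is the largest value of a move that extends the symbols chosen so far. Moreover, $J^*\ge1/2$.

Let $\xi$ denote the tuple of mazes, whose law $\pr(\xi)$ does not depend on the policy. Given $\xi$, the state at any step is determined by the current node, the symbols spelt so far, the display with index $\theta$ and the counts. So it lies in a set of size at most
\[
S\cdot(S/2)\cdot(S+3)\cdot(k+1)^3\le S^4.
\]
Each of these states has probability at most $\pr(\xi)$ under any policy. Let $\mu_h$ draw $\xi$ and then a uniform element of this set. This verifies \eqref{eq:cov} with $C=S^4$.

\medskip
\emph{Step 2: Learners that see only $o$ and the rewards.}
Let $P_0$ be the process in which every index has an independent maze and all rewards are zero. Let $E_\theta$ be the event that, in one of the first $n$ episodes, the display with index $\theta$ is marked either in all of the layers $(b,1),\dots,(b,k)$ of some stage, or in the final layer.

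Under $P_0$, we may generate the displays with index $\theta$ by a filtered walk, since the other mazes are independent of that maze. Thus $P_0$ and $P_\theta$ give the same law to the learner's observations up to and including the moment at which $E_\theta$ first occurs. Before that moment, $P_\theta$ pays no reward. Consequently,
\begin{equation}\label{eq:couple}
P_\theta(\text{some reward is non-zero})\le P_\theta(E_\theta)=P_0(E_\theta).
\end{equation}

Fix an episode and a stage $b$ under $P_0$. For $z\in[S]^k$, let $N(z)$ be the number of mazes in which node $z_j$ of layer $(b,j)$ is marked for every $j\in[k]$. This is binomial, with $S^k$ trials and success probability at most $(M/S)^k\le S^{-k/2}$. By Jensen's inequality,
\[
\E\max_zN(z)\le\log\sum_z\E e^{N(z)}\le\log(S^k)+(e-1)S^{k/2}\le3S^{k/2}.
\]
This bound applies however the learner chooses its path. Summing over stages and episodes, and using \eqref{eq:survive} and $3k\le S^{k/4}$, we obtain
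\begin{equation}\label{eq:avg}
\frac1{|\Theta|}\sum_\theta P_0(E_\theta)\le n\big(3kS^{-k/2}+S^{-k/4}\big)\le2nS^{-k/4}.
\end{equation}

\medskip
\emph{Step 3: Embedding the hidden component.}
Apply Lemma~\ref{lem:hide} to each $P_\theta$ with $N=HS^k$. This gives MDPs $P_\theta^\kappa$ on common state spaces. Regard $f^\theta$ as a function on these spaces through $o$, and let $\F=\{f^\theta:\theta\in\Theta\}$. Then every $P^\kappa_\theta$ belongs to $\M(\F,S^4)$ and has $J^*\ge1/2$.

We may assume $n\le S^{k/4}$, since the theorem is trivial otherwise. Given any learner, Lemma~\ref{lem:hide}(ii) yields a learner that sees only $o$ and the rewards, and this learner does not depend on $\theta$. By \eqref{eq:couple} and \eqref{eq:avg}, the probability that the original learner receives a non-zero reward, averaged over $\theta$ and $\kappa$, is at most
\[
2nS^{-k/4}+\frac{Hn^2}{2N}\le3nS^{-k/4}.
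\]
Some pair $(\theta,\kappa)$ therefore satisfies this bound. \qed

\subsection{Auxiliary lemmas}\label{sec:aux}
The first lemma adapts the embedding in Appendix~A of Shah and Peters \cite{SP} to sequential experiments. In it, $i$ plays the role of the leading digits of an extra coordinate, and $c$ that of the trailing digits.

\begin{lemma}\label{lem:hide}
Let $P$ be a $C$-coverable MDP with states $(o,y)\in\mathcal O_h\times\mathbb Z_{D_h}$, whose optimal action-value function does not depend on $y$. For $N\ge1$, there is a finite family of MDPs $P^\kappa$ with state spaces $\mathcal O_h\times[N]\times\mathbb Z_{D_h}$ such that the following hold.
\begin{enumerate}
\item[(i)] Each $P^\kappa$ is $C$-coverable. It has the same $J^*$ as $P$, and the same optimal action-value function as a function of $o$.
\item[(ii)] Let $\kappa$ be uniformly random. For any learner, the law of its first $n$ episodes in $P^\kappa$ is within total variation distance $Hn^2/(2N)$ of their law in the following experiment. The learner interacts with $P$, but is shown $o$ together with a fresh uniform element of $[N]\times\mathbb Z_{D_h}$ in place of each state.
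\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=(\kappa_{h,i})$, where $\kappa_{h,i}\in\mathbb Z_{D_h}$ for $h\in[H]$ and $i\in[N]$. Define $P^\kappa$ by running $P$, drawing a fresh uniform $i\in[N]$ at each step $h$, and reporting the state $(o,i,c)$ with $c=y+\kappa_{h,i}$. Since $y$ can be recovered from this state, $P^\kappa$ is an MDP. Its optimal values are those of $P$ at $(o,y)$.

A policy in $P^\kappa$ is a randomised policy in $P$, and the current $i$ is independent of the current $(o,y)$. So \eqref{eq:cov} holds with the distribution $\mu_h(o,c-\kappa_{h,i})/N$. This proves (i).

For (ii), draw each $\kappa_{h,i}$ only when it is first needed. At that time, $c$ is uniform and independent of the past and of $(o,y,i)$. The two experiments can thus be coupled to agree unless the same $i$ is drawn at the same step of two episodes. This has probability at most $Hn^2/(2N)$.
\end{proof}

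\begin{lemma}\label{lem:type}
There is a law for $(\lambda,Y)\in[M]\times\{0,1\}$ that satisfies \eqref{eq:match}, with $\pr(\lambda\ge2)>0$ and $\pr(Y=1)\le8k/K$.
\end{lemma}
\begin{proof}
Put $\lambda_i=Ki^2$ for $i\in[k]$. Let $F$ have degree at most $k$ and $F(0)=0$. Lagrange interpolation at $0,\lambda_1,\dots,\lambda_k$ gives
\[
F(1)=\sum_{i=1}^kc_iF(\lambda_i),\qquad c_i=\frac1{Ki^2}\prod_{l\in[k]\setminus\{i\}}\frac{1-Kl^2}{Ki^2-Kl^2}\ne0.
\]
We have
\[
|c_i|\le\frac1{Ki^2}\prod_{l\ne i}\frac{l^2}{|i^2-l^2|}=\frac1{Ki^2}\cdot\frac{2(k!)^2}{(k-i)!\,(k+i)!}\le\frac2{Ki^2},
\]
so $\sum_{i=1}^k|c_i|\le4/K$. Set $\lambda_0=1$ and $c_0=-1$, so that $\sum_{i=0}^kc_iF(\lambda_i)=0$.

For $0\le i\le k$, give the atom $(\lambda_i,1)$ the weight $(1-\delta)|c_i|\rho(\lambda_i)^{-k}$ if $c_i>0$. Give the atom $(\lambda_i,0)$ the weight $\delta|c_i|\rho(\lambda_i)^{-k}$ if $c_i<0$. Then normalise the weights.

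The left-hand side of \eqref{eq:match} is proportional to $\delta(1-\delta)\sum_{i=0}^kc_iF(\lambda_i)=0$. Since $\rho$ is increasing, comparison with the weight of the atom $(1,0)$ gives $\pr(Y=1)\le(4/K)/\delta=8k/K$.
\end{proof}

\section{Proofs of the Results in Section~\ref{sec:alg}}
\subsection{Proof of Theorem~\ref{thm:upper}}
We may assume $|\F|\ge2$. Consider one episode, and condition on the earlier ones, so that $\nu$ is fixed. Write $\E$ for expectation under $\pi_\nu$, and abbreviate $z_b=x_{h_b}$ and $W_b^f=V^f_{h_b}$. Put $U_{B+1}=0$. Let $\tilde\E_b$ denote expectation in the experiment that follows $\pi_\nu$ up to step $h_b$, then draws $f\sim q_b(\cdot\mid z_b)$ and follows $\pi^f$ through block $b$.

\medskip
\emph{Step 1: Passing to the next cap.} We claim that
\begin{equation}\label{eq:cap}
\tilde\E_bW^f_{b+1}(z_{b+1})\le\tilde\E_bU_{b+1}(z_{b+1})+\eta.
\end{equation}
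This is trivial for $b=B$. For $b<B$, let $p(f,z)$ be the joint law of $(f,z_{b+1})$ in this experiment, let $p(z)$ be its marginal, and write $\mu=\mu_{h_{b+1}}$.

For fixed $f$, following $\pi_\nu$ up to step $h_b$ and then $\pi^f$ is a policy. Since $q_b(f\mid\cdot)\le M_b\nu(f)$, coverability gives
\[
p(f,z)\le M_b\,\nu(f)\,C\mu(z).
\]
If $p(z)>\eta\mu(z)$, then $p(\cdot\mid z)\le M_{b+1}\nu$. This conditional law is then feasible in \eqref{eq:U}, and so $\sum_fp(f\mid z)W_{b+1}^f(z)\le U_{b+1}(z)$. The remaining states have total probability at most $\eta$, and all values lie in $[0,1]$. This proves \eqref{eq:cap}.

\medskip
\emph{Step 2: The mean scores.}
Given $z_b$, the probability of a trajectory through block $b$ is the product of its transition probabilities and a factor due to the policy. Under $\pi_\nu$, that factor is $(1-\eta)q_b(\F_b\mid z_b)+\eta A^{-L_b}$. Under $\pi^f$, it is $\mathbf 1\{f\in\F_b\}$. Hence, for any function $\Phi$ of that trajectory,
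\begin{equation}\label{eq:is}
\E\{w_b(f)\Phi\mid z_b\}=\frac{q_b(f\mid z_b)}{\nu(f)}\,\E^{\pi^f}(\Phi\mid z_b).
\end{equation}
The Bellman residual of $Q^*$ has conditional mean zero under its own greedy policy. Therefore
\begin{equation}\label{eq:star}
\E g(Q^*)=\E V_1^*(x_1)=J^*.
\end{equation}

Next, $M_1=1$ implies $\sum_f\nu(f)V^f_1=U_1$, and $\tilde\E_bW_b^f(z_b)=\E U_b(z_b)$ by the definition of $q_b$. So \eqref{eq:is} and \eqref{eq:cap} give
\[
\sum_f\nu(f)\,\E g(f)\le\E U_1(z_1)+\sum_{b=1}^B\Big[\tilde\E_b\{R_b+U_{b+1}(z_{b+1})\}+\eta-\E U_b(z_b)\Big].
\]
The policy $\pi_\nu$ behaves as under $\tilde\E_b$ with probability $1-\eta$, and $0\le R_b+U_{b+1}\le2$. Replacing $\tilde\E_b$ by $\E$ thus costs at most $2\eta$ in each block. The sum then telescopes, leaving
\begin{equation}\label{eq:mean}
\sum_f\nu(f)\,\E g(f)\le J(\pi_\nu)+3B\eta=J(\pi_\nu)+\epsilon/2.
\end{equation}

\medskip
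\emph{Step 3: Exponential weights.}
Since $0\le w_b(f)\le M_BA^L/\eta$, we have $|g(f)|\le G$. Let $\nu_t$ and $g_t$ be the distribution and scores in episode $t$. For any scores in $[-G,G]$, exponential weights with rate $\beta$ satisfy
\[
\sum_{t=1}^ng_t(Q^*)-\sum_{t=1}^n\sum_f\nu_t(f)g_t(f)\le\frac{\log|\F|}{\beta}+\frac{n\beta G^2}2=G\sqrt{2n\log|\F|};
\]
see \cite[Theorem~2.2]{CL}. Taking expectations and using \eqref{eq:star} and \eqref{eq:mean}, we obtain
\[
J^*-\E J(\hat\pi)\le\epsilon/2+G\sqrt{2\log|\F|/n}.
\]
This is at most $\epsilon$ when $n\ge8(G/\epsilon)^2\log|\F|$. The first assertion follows because $G/\epsilon\le\frac12A^L(6BC/\epsilon)^{B+1}$.

For \eqref{eq:upper}, take $B=\min\{H,\lceil\sqrt{H\log A/\ell}\,\rceil\}$. Then $L\log A\le\sqrt{H\ell\log A}+\log A$ and $(B+1)\ell\le\sqrt{H\ell\log A}+2\ell$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}
Take $c_0$ sufficiently large. In the stated range, $\log H$, $\log A$ and $\ell$ are at most constant multiples of $\log(C/\epsilon)$. Also $\log(C/\epsilon)\le\sqrt{H\log A\,\log(C/\epsilon)}$. The upper bound therefore follows from \eqref{eq:upper}.

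For the lower bound, put $C'=C/(8\epsilon)$, so that $\max\{A^4,(9H)^{48}\}\le C'\le A^H$. Let $m=\lfloor\log C'/(4\log A)\rfloor$ and $S=A^m$. Then $1\le m\le H/4$ and $(C')^{1/8}\le S\le(C')^{1/4}$.

Let $k\ge1$ be the largest integer with $mk(k+1)+1\le H$. Then $H/(6m)\le k^2\le H$, so $(3k)^{12}\le(9H)^6\le S$ and Theorem~\ref{thm:lower} applies. Its class has $\log|\F|\le km\log A\le H\log A$, and
\[
\log S^{k/4}\ge\tfrac14\sqrt{H\log A\,\log S/6}\ge\tfrac1{28}\sqrt{H\log A\,\log C'}.
\]

Now modify each MDP in $\M(\F,S^4)$ so that an episode enters it with probability $4\epsilon$. Otherwise, the episode is spent in a new absorbing state with no reward, on which we set every $f\in\F$ to zero. The modified MDP is realisable, and it is coverable with coefficient $1+4\epsilon S^4\le1+C/2\le C$.

An $\epsilon$-accurate learner for the modified problem gives, by simulation, a $1/4$-accurate learner for the original problem that uses no more episodes. By \eqref{eq:pac}, $n^*+1\ge S^{k/4}/12$. For large enough $c_0$, this implies the lower bound. \qed

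\end{document}
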